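\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\II}{\mathbb I}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\F}{\mathsf F}
\newcommand{\W}{\mathbf W}
\newcommand{\too}{\curvearrowright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Motion groupoids, worldlines and pseudo-isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
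Let $M$ be a manifold and $A$ a subset. Torzewska, Faria Martins and Martin proved that a morphism of the motion groupoid $\Mot_M^A$ is determined by its worldline up to \emph{level preserving} ambient isotopy. They also proved that $\Mot_M^A$ is isomorphic to the mapping class groupoid if the relevant homeomorphism group is connected and simply connected. We sharpen both results.

We remove the level preserving condition for arbitrary subsets of surfaces, and for closed submanifolds of $S^3$, of $\R^3$, and of compact orientable irreducible $3$-manifolds with boundary. We show that it cannot be removed for any manifold of dimension at least four. In particular, motions of closed submanifolds of the cube $[0,1]^n$, fixing the boundary, embed in topological tangles if and only if $n\le 3$.

The surface case rests on the theorem that pseudo-isotopy implies isotopy for a surface with an arbitrary partition.

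We also show that the sufficient condition for the functor to the mapping class groupoid to be an isomorphism is necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

A motion of a subset of a manifold leaves two simpler records: the final homeomorphism of the manifold, and the trace of the subset in space-time. This paper asks when the motion can be recovered from these records.

We first set out the constructions of \cite{TMM}, so that our results can be stated exactly. Manifolds are topological, Hausdorff and second countable, and ambient manifolds are connected. Let $\II=[0,1]$. For a manifold $M$ and $A\subset M$, let
\[
G=\Homeo_A(M)
\]
be the group of homeomorphisms fixing $A$ pointwise, with the compact-open topology. A \emph{flow} is a path $f$ in $G$ with $f_0=\id_M$. It is a \emph{motion} $f\colon N\too N'$ if $f_1(N)=N'$, and it is \emph{$N$-stationary} if $f_t(N)=N$ for all $t$. Here $N$ is any subset of $M$. Flows are multiplied and inverted pointwise. Motions $f,f'\colon N\too N'$ are \emph{equivalent} if $f'^{-1}\cdot f$ is path-homotopic to an $N$-stationary flow. The equivalence classes are the morphisms of the \emph{motion groupoid} $\Mot_M^A$. Sending $f$ to $f_1$ gives a functor
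\[
\F\colon\Mot_M^A\to\MCG_M^A
\]
to the \emph{mapping class groupoid}, in which $\MCG_M^A(N,N')=\pi_0\{\varphi\in G\mid\varphi(N)=N'\}$. The \emph{worldline} of $f\colon N\too N'$ is
\[
\W(f)=\bigcup_{t\in\II}f_t(N)\times\{t\}\;\subset\;M\times\II .
\]
We call two worldlines \emph{isotopic} if one is carried to the other by an ambient isotopy of $M\times\II$ which fixes $(M\times\{0,1\})\cup(A\times\II)$ pointwise.

\medskip
\noindent\textbf{Main Introduction.}
Torzewska, Faria Martins and Martin prove two comparison theorems for $\Mot_M^A$. The first says that two motions are equivalent if and only if their worldlines are isotopic through homeomorphisms \emph{which preserve every level} $M\times\{t\}$ \cite[\S4.2]{TMM}. The second says that $\F$ is an isomorphism if $\pi_0(G)$ and $\pi_1(G)$ are trivial \cite[\S7.2]{TMM}.

Isotopies of tangles \cite{BD} need not preserve levels. The first theorem therefore leaves open whether motions inject into tangles, a possibility raised in \cite[\S1]{TMM}. Let us say that \emph{worldlines detect the motions of $N$} if any two motions $N\too N'$ with isotopic worldlines are equivalent. By a \emph{closed submanifold} we mean a compact locally flat submanifold of the interior, without boundary. Its components may have different dimensions.

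\begin{theorem}\label{th:main}
Let $M$ be a manifold of dimension $n$ and let $A\subset M$.
\begin{itemize}
\item[(I)] Let $n\le2$. Then motions with isotopic worldlines have the same image under $\F$. If $A=\partial M$ is compact (possibly empty), then worldlines detect the motions of every subset of $M$.
\item[(II)] Let $n=3$ and $A=\partial M$. Suppose that $M$ is $S^3$ or $\R^3$, or is compact, orientable and irreducible with non-empty boundary. Then worldlines detect the motions of every closed submanifold.
\item[(III)] Let $n\ge4$ and suppose that $A$ is not dense. Then some closed submanifold $N$ has a non-trivial motion $N\too N$ whose worldline is isotopic to $N\times\II$. One can take $N\cong S^1\times S^2$ if $n=4$, and $N\cong T^4$ if $n\ge5$.
\end{itemize}
\end{theorem}

If $A$ is dense then $G$ is trivial, so the hypothesis in (III) is needed. For cubes, the case singled out in \cite{TMM}, we obtain the exact range of dimensions.

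\begin{corollary}
Let $(M,A)=(\II^n,\partial\II^n)$. Worldlines detect the motions of all closed submanifolds if and only if $n\le3$. For $n\le2$ they detect the motions of all subsets.
\end{corollary}

For finite subsets of the plane and for unlinks in $\R^3$, detection follows from the faithful actions on free groups found by Artin \cite{Artin} and by Dahm and Goldsmith \cite{Dahm,Goldsmith}. For a general subset of a surface there is no useful fundamental group of the complement, and the frontier of the subset may be the whole surface. Instead we prove the following. A \emph{colouring} of $M$ is an arbitrary function $\chi$ from $M$ to a set, and a point $(x,t)\in M\times\II$ is given the colour $\chi(x)$. A \emph{pseudo-isotopy} is a homeomorphism of $M\times\II$ which is the identity on $M\times\{0\}$ and preserves $M\times\{1\}$. Its restriction to $M\times\{1\}$ is its \emph{top}.

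\begin{theorem}\label{th:colour}
Let $M$ be a surface with any colouring. The top of a colour preserving pseudo-isotopy of $M$ is the endpoint of a colour preserving flow.
\end{theorem}

The closest earlier result is that of B\'eguin, Crovisier and Le Roux \cite{BCL}, extending work of Epstein \cite{Epstein}. It treats homotopies that fix a closed set \emph{pointwise}, and we use it in our last step. The new problem here is that a pseudo-isotopy can move the frontier between the colours along itself. We prove that the movable part of this frontier is always a lamination, and that the movement along its leaves is realised by a flow. Theorem~\ref{th:colour} fails in dimension three, even for constant colourings \cite{KwS}.

The second comparison theorem has a converse, with a much shorter proof.

\begin{theorem}\label{th:F}
The functor $\F$ is faithful if and only if $\pi_1(G)$ is trivial. It is an isomorphism if and only if $\pi_0(G)$ and $\pi_1(G)$ are trivial.
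\end{theorem}

We do not decide whether worldlines detect motions in the $3$-manifolds not listed in (II), or motions of subsets of $\II^3$ other than closed submanifolds. As in \cite{TMM}, all isotopies are topological; part (III) makes no claim about smooth isotopy.

\subsection{Paper Overview}
In Section~\ref{sec:prelim} we pass from worldlines to pseudo-isotopies and recall two results on surfaces. Section~\ref{sec:F} proves Theorem~\ref{th:F}. Section~\ref{sec:two} proves Theorem~\ref{th:colour} and Theorem~\ref{th:main}(I), with one piece of plane topology postponed to the Appendix. Parts (II) and (III) are proved in Sections~\ref{sec:three} and~\ref{sec:four}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and state the results on surfaces that we shall quote.

\subsection{From worldlines to pseudo-isotopies}

Let $p\colon M\times\II\to M$ be the projection. A flow $f$ gives a pseudo-isotopy $\Theta(f)(x,t)=(f_t(x),t)$, and $\W(f)=\Theta(f)(N\times\II)$. A pseudo-isotopy $P$ gives a homotopy $h_t(x)=pP(x,t)$ from the identity to its top. We call the path $t\mapsto h_t(x)$ the \emph{track} of $x$. Isotopies of pseudo-isotopies are always relative to $(M\times\{0,1\})\cup(A\times\II)$.

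\begin{lemma}\label{le:reduce}
Let $f,f'\colon N\too N'$ have isotopic worldlines, and put $g=f'^{-1}\cdot f$. Then $\Theta(g)$ is isotopic to a pseudo-isotopy $P$ with $P(N\times\II)=N\times\II$.
\end{lemma}
\begin{proof}
If the ambient isotopy $H_s$ carries $\W(f)$ to $\W(f')$, use $\Theta(f')^{-1}H_s\Theta(f)$.
\end{proof}

To prove detection we must show that such a $g$ is path-homotopic to an $N$-stationary flow. In doing so we may replace $(g,P)$ by $(k\cdot g,\Theta(k)P)$ for any $N$-stationary flow $k$.

\subsection{Homeomorphisms of surfaces}

\begin{theorem}[{\cite[Theorem 3]{BCL}}]\label{th:BCL}
Let $S$ be a connected surface without boundary, $X\subset S$ a non-empty closed set, and $\varphi$ a homeomorphism fixing $X$ pointwise. Suppose that for each finite $\Sigma\subset X$ there is a homotopy from $\id_S$ to $\varphi$ through maps which fix $\Sigma$ pointwise and send $S\setminus\Sigma$ into itself. Then $\varphi$ is the endpoint of a flow fixing $X$ pointwise.
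\end{theorem}

\begin{theorem}[\cite{Hamstrom,Yagasaki}]\label{th:pi1}
Let $M$ be a connected surface with compact boundary. Then $\pi_1\Homeo_{\partial M}(M)$ is trivial, with the following exceptions.
\begin{itemize}
\item[(I)] For the torus, Klein bottle, open annulus and open M\"obius band, evaluation at a point embeds it in $\pi_1(M)$.
\item[(II)] For $\R^2$, $S^2$ and $\R P^2$ it is $\Z$, $\Z/2$ and $\Z/2$ respectively, generated by a full rotation.
\end{itemize}
\end{theorem}

\section{The functor $\F$: a necessary and sufficient condition}\label{sec:F}

Here we find objects at which the kernel of $\F$ is all of $\pi_1(G)$. Let $G_N\subset G$ be the stabiliser of $N$. By \cite[\S7.1]{TMM} (see also \cite{Goldsmith}) there is an exact sequence
\begin{equation}\label{eq:les}
\pi_1(G_N)\to\pi_1(G)\to\Mot_M^A(N,N)\xrightarrow{\ \F\ }\MCG_M^A(N,N).
\end{equation}

\begin{proof}(Of Theorem~\ref{th:F}.)
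A functor of groupoids is faithful if and only if it is injective on automorphism groups. By \eqref{eq:les} this holds when $\pi_1(G)$ is trivial. Conversely, let $N$ be countable and dense. Paths in $N$ are constant, so an $N$-stationary flow fixes $N$ pointwise and is therefore constant. Hence $\pi_1(G_N)$ is trivial, and the kernel of $\F$ at $N$ is $\pi_1(G)$. Finally, $\F$ is the identity on objects, and it is full if and only if $\pi_0(G)$ is trivial \cite[\S7]{TMM}.
\end{proof}

\begin{remark}
If $M^n$ is compact and triangulated and $A=\partial M$, the $(n-1)$-skeleton serves as well. A flow preserving it preserves each $n$-simplex. It then preserves every simplex, since a simplex not in $\partial M$ is an intersection of $n$-simplices. The elements of $G$ preserving every simplex form a contractible group, by the Alexander trick applied in order of increasing dimension. So again $\pi_1(G_N)$ is trivial.
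\end{remark}

\section{Coloured surfaces: pseudo-isotopy implies isotopy}\label{sec:two}

In this section we prove Theorem~\ref{th:colour} and Theorem~\ref{th:main}(I). Throughout, $S$ is a connected surface without boundary, $\chi$ is a colouring of $S$, and $X$ is the closed set of points at which $\chi$ is not locally constant. Each component of $S\setminus X$ is monochrome.

\subsection{Pushes and the lamination $\Lambda$}

Let $Y=S\times(0,1)$ and let $\Gamma$ be the group of colour preserving homeomorphisms of $Y$. It preserves $X\times(0,1)$.

\begin{defin}
A \emph{push} is a flow of $Y$ lying in $\Gamma$. Let $Z$ be the set of $x\in X$ such that every push preserves the line $\{x\}\times(0,1)$, and put $\Lambda=X\setminus Z$.

For $O\subset Y$ open, write $w\sim_O w'$ if some push takes $w$ to $w'$ along a trajectory inside $O$. Call $w$ \emph{free} if, for every open $O\ni w$, the $\sim_O$ class of $w$ contains a $2$-disk with $w$ in its interior.
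\end{defin}

The set $Z$ is closed. Pushes can be concatenated and reversed, so $\sim_O$ is an equivalence relation on $O$. Since $\Gamma$ conjugates pushes to pushes, it preserves the set of free points. A flow which changes only the second coordinate is a push. By composing with such flows we can prescribe the height along a trajectory without changing its projection to $S$.

\begin{lemma}\label{le:free}
A point of $X\times(0,1)$ is free if and only if it lies in $\Lambda\times(0,1)$.
\end{lemma}
\begin{proof}
Points over $Z$ are clearly not free. Let $x\in\Lambda$. Some trajectory starting over $x$ has non-constant projection $\tau\colon\II\to S$, and the image of $\tau$ contains an arc $\alpha$. For each $m$, the closed sets $\tau([\frac im,\frac{i+1}m])$ cover $\alpha$, so the union of their interiors relative to $\alpha$ is open and dense in $\alpha$. By Baire's theorem some interior point $z$ of $\alpha$ lies in this union for every $m$. Thus there are arbitrarily small subpaths of $\tau$ whose images contain a neighbourhood of $z$ in $\alpha$. As heights can be prescribed, the points over $z$ are free. They lie in the same $\Gamma$-orbit as the points over $x$.
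\end{proof}

A \emph{leaf path} is a monochrome path in $\Lambda$, and a \emph{leaf arc} is a monochrome arc in $\Lambda$. By Lemma~\ref{le:free}, trajectories starting over $\Lambda$ project to leaf paths. A \emph{triod} is a union of three arcs which meet only in a common endpoint, its centre.

\begin{lemma}\label{le:leaves}
\begin{itemize}
\item[(I)] $\Lambda$ contains no monochrome triod.
\item[(II)] A leaf path which starts in a leaf arc $\beta$ and avoids the endpoints of $\beta$ stays in $\beta$.
\item[(III)] Every point of $\Lambda$ is an interior point of a leaf arc.
\item[(IV)] If $J$ is the interior of a leaf arc, any point of $J\times(0,1)$ can be pushed to any other along a trajectory in $J\times(0,1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(I) Let $T\subset\Lambda$ be a monochrome triod with centre $x$. By the Schoenflies theorem there is an open disk $D$ about $x$ which meets $T$ in three radii. Call one of the three sectors of $D\setminus T$ \emph{mixed} if its points of colour other than $\chi(x)$ accumulate at $x$. Each radius lies in $X$, so points of other colours accumulate at each of its points. Hence each radius is adjacent to a mixed sector, and so two sectors are mixed. Their closures in $D$ meet in one radius $c$.

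Put $O=D\times(0,1)$ and consider a push for which the trajectory of $w=(x,r)$ lies in $O$. Take $x'$ close to $x$ in a mixed sector, with $\chi(x')\ne\chi(x)$. The trajectory of $(x',r)$ lies in $O$ and cannot meet $T\times(0,1)$, so it stays over that sector. Letting $x'\to x$ in each of the two sectors, we see that the trajectory of $w$ stays in $c\times(0,1)$. This is a surface with $w$ on its boundary. By invariance of domain $w$ is not free, contrary to Lemma~\ref{le:free}.

(II) Otherwise the image of the path contains an arc which meets $\beta$ only in one of its own endpoints, an interior point of $\beta$. This gives a monochrome triod.

(III) Let $x\in\Lambda$ and take a disk about $(x,r)$ as in the definition of a free point. Its projection is a non-degenerate monochrome Peano continuum in $\Lambda$. Having no triod, it is an arc or a circle. By invariance of domain $x$ is not an endpoint.

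(IV) Let $O$ be the complement of the two lines over the endpoints. By (II) the $\sim_O$ class of a point of $J\times(0,1)$ lies in $J\times(0,1)$. It is open there, by Lemma~\ref{le:free} and invariance of domain. Since $J\times(0,1)$ is connected, it is a single class.
\end{proof}

A \emph{box} is a chart $B\cong(-1,1)^2$ in $U=S\setminus Z$, with coordinates $(a,b)$, such that $\Lambda\cap B=(-1,1)\times K$ for a closed set $K\subset(-1,1)$ and every horizontal segment $(-1,1)\times\{b\}$ is monochrome. For $b\notin K$ the last condition is automatic.

\begin{proposition}\label{pr:box}
Every point of $\Lambda$ lies in a box.
\end{proposition}
\begin{proof}
See Section~\ref{sec:box}.
\end{proof}

By Lemma~\ref{le:leaves}(II), leaf paths in a box are horizontal. Thus $\Lambda$ is a lamination of $U$. Its \emph{leaves}, the classes of points joined by leaf paths, are $1$-manifolds. The universal cover $\tilde L$ of a leaf $L$ is a line, on which we choose an order.

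\subsection{Slides: realising movement along leaves by a flow}

\begin{defin}
A \emph{slide} $\sigma$ is a homeomorphism of $\Lambda$ preserving each leaf $L$, together with an increasing lift to each $\tilde L$. We require the lifts to be induced by leaf paths from $x$ to $\sigma x$ which depend continuously on $x\in\Lambda$.

\noindent Notation: $[x,\sigma x]$ is the interval in $\tilde L$ between a lift of $x$ and its image, or the projection of this interval to $\Lambda$. We say that $\sigma$ is \emph{trivial at $x$} if the interval is a point.
\end{defin}

Slides form a group. A leaf path is covered by a finite chain of boxes, and all nearby leaf paths run through the same chain. Hence $[x,\sigma x]$ varies continuously with $x$.

Fix a colour preserving pseudo-isotopy $P$ of $S$, with tracks $h_t(x)$ and top $\varphi$.

\begin{lemma}\label{le:slide}
The tracks of points of $Z$ are constant. The tracks of points of $\Lambda$ are leaf paths, and they make $\varphi|_\Lambda$ into a slide $\sigma$.
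\end{lemma}
\begin{proof}
The restriction $P|_Y$ lies in $\Gamma$. By Lemma~\ref{le:free} it preserves $\Lambda\times(0,1)$ and permutes the lines over $Z$, these being $\sim_Y$ classes. It preserves each such line, by continuity at height $0$. So $\varphi$ fixes $Z$, and as it preserves $X$ it preserves $\Lambda$. Hence the tracks of points of $\Lambda$ are leaf paths. Both $P$ and $P^{-1}$ preserve monochrome paths in $\Lambda\times\II$, so $P$ restricts to a homeomorphism of each surface $L\times\II$. This lifts to a homeomorphism of $\tilde L\times\II$ which is the identity at height $0$, and is therefore increasing at height $1$.
\end{proof}

\begin{proposition}\label{pr:realise}
There is a colour preserving flow $k$ of $S$, fixing $Z$, such that for each $x\in\Lambda$ the path $k_t(x)$ is path-homotopic in its leaf to the track $h_t(x)$.
\end{proposition}
\begin{proof}
We factor $\sigma$ into slides supported in boxes and extend the factors one at a time. The extensions must be chosen so that their infinite product is continuous at $Z$.

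\emph{Step 1: truncation.} Let $B$ be a box and let $\lambda\ge0$ be a continuous function with compact support in $B$ which is $\frac12$-Lipschitz in $a$. The maps $(a,b)\mapsto(a\pm\lambda(a,b),b)$, extended by the identity, give two increasing homeomorphisms $\lambda_-\le\id\le\lambda_+$ of each $\tilde L$; on each passage of $\tilde L$ through $B$ the signs are chosen according to its order. For a slide $\theta$ define its \emph{truncation} by
\[
\kappa=\operatorname{median}(\lambda_-,\theta,\lambda_+).
\]
The pointwise median of three increasing homeomorphisms of a line is an increasing homeomorphism, and its inverse is the median of their inverses. Thus $\kappa$ is a slide, supported in the support of $\lambda$, and $\kappa x\in[x,\theta x]$. Moreover
\begin{equation}\label{eq:trunc}
\kappa^{-1}\theta x=\max(x,\lambda_+^{-1}\theta x)\qquad\text{if }\theta x\ge x,
\end{equation}
with the symmetric formula if $\theta x\le x$.

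\emph{Step 2: factorisation.} Choose boxes $B_i$, locally finite in $U$, with such functions $\lambda^i$, so that the sets $\{\lambda^i>0\}$ cover $\Lambda$. Choose a sequence $i(1),i(2),\dots$ in which each index occurs infinitely often. Put $\sigma_0=\sigma$. Let $\kappa_j$ be the truncation of $\sigma_{j-1}$ by $\lambda^{i(j)}$, and let $\sigma_j=\kappa_j^{-1}\sigma_{j-1}$. With $\psi_j=\kappa_1\cdots\kappa_j$ we have $\sigma=\psi_j\sigma_j$. Since $\kappa_jx\in[x,\sigma_{j-1}x]$, induction gives
\begin{equation}\label{eq:between}
\psi_{j-1}[x,\sigma_{j-1}x]=[\psi_{j-1}x,\sigma x]\subset[x,\sigma x].
\end{equation}

We claim that on each compact subset of $\Lambda$ the slide $\sigma_j$ is trivial for large $j$. Take $x\in\Lambda$, say with $\sigma x\ge x$. By \eqref{eq:trunc} the points $\sigma_jx$ decrease in $\tilde L$ to a limit $w\ge x$. Choose $i$ with $\lambda^i(w)>0$. For large $j$ with $i(j)=i$ we have $(\lambda^i_+)^{-1}\sigma_{j-1}x<w$, so \eqref{eq:trunc} forces $\sigma_jx=x$. Now take $l>j$ with $\lambda^{i(l)}(x)>0$. Near $x$ we have $\kappa_l=\sigma_{l-1}$, so $\sigma_l$ is trivial on a neighbourhood of $x$. By \eqref{eq:trunc} all later slides are trivial there too. The claim follows by compactness. In particular each box supports only finitely many of the non-trivial factors $\kappa_j$ assigned to it.

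\emph{Step 3: extension.} Give the one-point compactification $\hat S$ a metric $d$; the point $\infty$ is isolated if $S$ is compact. The homotopy $h$ is proper, so it extends to $\hat S$. Put
\[
\varepsilon(x)=\operatorname{diam}\{h_t(x)\mid t\in\II\}+d(x,Z\cup\{\infty\}).
\]
This function is continuous, is positive on $U$, and vanishes off $U$. For $x\in\Lambda$ it exceeds the diameter of $[x,\sigma x]$, which is contained in the track of $x$.

In the box $B_{i(j)}$ write $\kappa_j(a,b)=(a+v(a,b),b)$ for $b\in K$. Set $v=0$ for $|b|$ near $1$ and interpolate linearly in $b$ across the remaining gaps. For any continuous $\beta\colon(-1,1)\to\II$ equal to $1$ on $K$, the formula
\[
\hat\kappa_{j,s}(a,b)=(a+s\beta(b)v(a,b),\,b),\qquad s\in\II,
\]
defines a flow with compact support in the box. It preserves horizontal segments, hence colours. It is constant if $\kappa_j$ is trivial. Write $\hat\psi_j=\hat\kappa_{1,1}\cdots\hat\kappa_{j,1}$. We choose the functions $\beta$ inductively so that
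\begin{equation}\label{eq:control}
d(\hat\psi_{j-1}\hat\kappa_{j,s}(x),x)<\varepsilon(x)\qquad\text{for all }x\in U,\ s\in\II .
\end{equation}
First try $\beta\equiv1$. The inequality holds on $\Lambda$ by \eqref{eq:between}, and off the support of $v$ by induction. So the pairs $(x,s)$ for which it fails form a compact set, and their $b$-coordinates form a compact set disjoint from $K$. Choose $\beta$ to vanish on the latter set. Then \eqref{eq:control} holds.

\emph{Step 4: the limit.} Concatenate the paths $s\mapsto\hat\psi_{j-1}\hat\kappa_{j,s}$ to a path $k_t$, $0\le t<1$. By Step 2 and local finiteness, $k_t$ is eventually constant on each compact subset of $U$. By \eqref{eq:control} it therefore converges uniformly on $\hat S$. The limit $k_1$ is a continuous surjection which is the identity off $U$ and maps $U$ injectively into $U$. So $k_1$ is a homeomorphism. It preserves colours, because every trajectory is eventually constant. For $x\in\Lambda$ the lifted trajectory ends at $\psi_jx=\sigma x$, for $j$ large.
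\end{proof}

\subsection{Straightening the pseudo-isotopy}

\begin{proposition}\label{pr:straight}
Suppose that $X\neq\emptyset$. There are colour preserving flows $k,k'$ with $\varphi=k_1k'_1$ and the following property. For each finite $\Sigma\subset X$, the pseudo-isotopy $\Theta(k)^{-1}P\,\Theta(k')^{-1}$ is isotopic to one which preserves every line $\{x\}\times\II$ with $x\in\Sigma$.
\end{proposition}
\begin{proof}
Take $k$ from Proposition~\ref{pr:realise} and put $P'=\Theta(k)^{-1}P$. Its top $\varphi'$ fixes $X$ pointwise. Its tracks are constant on $Z$, and on $\Lambda$ they are loops which are null-homotopic in their leaves.

Let $\Sigma\subset X$ be finite. For each leaf $L$ meeting $\Sigma$, let $J=L$ if $L$ is a circle. Otherwise let $J\subset L$ be an arc whose interior contains the tracks of $\Sigma\cap L$. The arcs $P'(\{x\}\times\II)$, for $x\in\Sigma\cap L$, are disjoint and properly embedded in the annulus or disk $J\times\II$. They are homotopic, relative to their endpoints, to the vertical arcs. So an isotopy of $J\times\II$, fixing its boundary, makes them vertical \cite{Epstein}.

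The sets $J$ are disjoint and miss $Z$. By the Schoenflies theorem they have disjoint interval bundle neighbourhoods missing $Z$. Damping the isotopies in the fibre direction extends them to $S\times\II$. Thus $P'$ is isotopic to a pseudo-isotopy $P_\Sigma$ which preserves each line over $\Sigma$.

The homotopies $pP_\Sigma$ satisfy the hypothesis of Theorem~\ref{th:BCL}. Hence $\varphi'=k'_1$ for a flow $k'$ fixing $X$. This flow preserves each component of $S\setminus X$, so it preserves colours. Finally, $P_\Sigma\Theta(k')^{-1}$ preserves the lines over $\Sigma$.
\end{proof}

\begin{proof}(Of Theorem~\ref{th:colour}.)
Attach an open collar to $\partial M$ and give its new points a new colour. Extend the pseudo-isotopy over the collar as a product. On the resulting surface $S$ apply Proposition~\ref{pr:straight}, and restrict $k\cdot k'$ to $M$. If $X=\emptyset$ the colouring is constant. In that case use Epstein's theorem that a homeomorphism properly homotopic to the identity is isotopic to it \cite[Theorem 2]{BCL}.
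\end{proof}

\subsection{Worldlines in dimensions one and two}

It remains to deal with the exceptional surfaces of Theorem~\ref{th:pi1}.

\begin{lemma}\label{le:loop}
Let $\ell$ be a loop in $\Homeo(S)$ based at the identity, and let $\Sigma\subset S$ be finite and non-empty. Suppose that $\Theta(\ell)$ is isotopic to a pseudo-isotopy $Q$ preserving each line over $\Sigma$. Then $\ell$ is homotopic to a loop fixing $\Sigma$. If $|\Sigma|\ge3$, it is null-homotopic.
\end{lemma}
\begin{proof}
The loop $\ell$ is homotopic, through proper maps, to the loop $q_t=pQ(-,t)$. Each $q_t$ fixes $\Sigma$ and maps $S\setminus\Sigma$ into itself. In case (I) of Theorem~\ref{th:pi1}, evaluation at a point of $\Sigma$ shows that $\ell$ is null-homotopic. In case (II), the generating rotation can be chosen to fix $\Sigma$ if $|\Sigma|=1$, or if $S=S^2$ and $|\Sigma|=2$. We show that $\ell$ is null-homotopic in the other cases.

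Let $S=\C$ and $0,1\in\Sigma$. The winding number of $t\mapsto q_t(z)$ about $0$ is independent of $z\ne0$, and vanishes for $z=1$. For large $|z|$ it is the class of $\ell$ in $\Z$, by properness.

Let $S=\C\cup\{\infty\}$ and $0,1,\infty\in\Sigma$. On $\C\setminus\{0\}$ write $q_t(z)=z\exp w_t(z)$, with $w$ continuous and $w_0=0$. Then $w_1$ is constant and $w_t(1)=0$, so $w_1=0$. The maps $z\exp(sw_t(z))$ have modulus $|z|^{1-s}|q_t(z)|^s$, so they extend continuously over $0$ and $\infty$. They contract $q$ in $\Map(S^2,S^2)$. A full rotation is essential in this space, so $\ell$ is null-homotopic.

For $S=\R P^2$ and $|\Sigma|\ge2$, lift to $S^2$ and use the previous case.
\end{proof}

\begin{proof}(Of Theorem~\ref{th:main}(I).)
Let $g$ and $P$ be as in Lemma~\ref{le:reduce}.

If $n=1$, lift both to the universal cover, an interval of $\R$. The segment from $x$ to $\tilde g_1(x)$ lies in the lifted track of $x$. Hence $(1-t)x+t\tilde g_1(x)$ descends to an $N$-stationary flow fixing $A$. It is path-homotopic to $g$ by linear interpolation.

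Let $n=2$. Give each point of $A$ its own colour, and colour the other points according to whether they lie in $N$. By Theorem~\ref{th:colour}, $g_1$ is the endpoint of an $N$-stationary flow fixing $A$. This is the first assertion. If $A=\partial M$ is compact and non-empty, then $\F$ is faithful by Theorems~\ref{th:pi1} and~\ref{th:F}, and the second assertion follows.

Finally let $A=\partial M=\emptyset$, so that $X$ is the frontier of $N$. If $X$ is empty, every flow is $N$-stationary. Otherwise take $k,k'$ from Proposition~\ref{pr:straight}, and apply Lemma~\ref{le:loop} to the loop $\ell=k^{-1}\cdot g\cdot k'^{-1}$. For $\Sigma$ take three points of $X$, or all of $X$ if it has fewer. In either case $\ell$ is homotopic to a loop fixing $X$, and such a loop is $N$-stationary. So $g=k\cdot\ell\cdot k'$ is path-homotopic to an $N$-stationary flow.
\end{proof}

\section{Worldlines of links and surfaces in $3$-manifolds}\label{sec:three}

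In this section we prove Theorem~\ref{th:main}(II) by passing to the exterior of the submanifold. We use freely that $3$-manifolds and their closed submanifolds can be smoothed, and that the diffeomorphism and homeomorphism groups of a compact $3$-manifold are weakly equivalent \cite{Hat83}.

The exterior may be reducible, as it is for a split link, so we must account for twists about spheres. The next lemma belongs to the circle of results in \cite{Laudenbach,Hendriks} and \cite[\S2]{HWahl}; compare \cite{BBP} for the detection of twists by framings. We prove it in the form we need.

\begin{lemma}\label{le:exterior}
Let $E$ be a compact connected orientable $3$-manifold with boundary, all of whose prime summands have non-empty boundary. A homeomorphism $\varphi$ which is homotopic to the identity relative to $\partial E$ is isotopic to the identity relative to $\partial E$.
\end{lemma}
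\begin{proof}
For irreducible $E$ this is Waldhausen's theorem \cite[Theorem 7.1]{Waldhausen}, or the Alexander trick if $E$ is a ball. Otherwise write $E$ as a holed $3$-sphere $H$ with pieces $E_1,\dots,E_m$ attached along its boundary spheres $S_1,\dots,S_m$, where $m\ge2$. Capping $S_i$ by a ball with centre $o_i$ turns $E_i$ into an irreducible manifold $\hat E_i$ with boundary, which is aspherical.

Homotopic systems of disjoint, essential, pairwise non-homotopic spheres are isotopic \cite{Laudenbach}. So we may assume that $\varphi$ is the identity near each $S_i$. (If $m=2$ the two spheres are parallel, and we apply the theorem to one of them.) Let $\tau_i$ be the twist about $S_i$, given by the generator of $\pi_1SO(3)$ on a collar. The mapping class group of $H$ relative to its boundary is generated by the $\tau_i$, and $\tau_i^2=\tau_1\cdots\tau_m=1$.

Extend $\varphi|_{E_i}$ to $\hat\varphi_i$ on $\hat E_i$ by the identity. The collapse map $E\to\hat E_i$ sends the boundaries of the other summands to $o_i$. So every path from $\partial\hat E_i$ to $\partial\hat E_i\cup\{o_i\}$ comes, up to path homotopy, from a path in $E$ with ends in $\partial E$. Its class is therefore fixed by $\hat\varphi_i$. By asphericity and the irreducible case, $\hat\varphi_i$ is isotopic to the identity relative to the boundary. The loop traced by $o_i$ is null-homotopic, because the classes of paths ending at $o_i$ are fixed. So $\varphi|_{E_i}$ is isotopic to a power of $\tau_i$. Hence $\varphi$ is isotopic to $\prod_i\tau_i^{e_i}$, with $e_i\in\Z/2$.

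Extend $\varphi$ by the identity to the double $DE$. Its mapping torus is homotopy equivalent to $DE\times S^1$, so is spin, by the homotopy invariance of Stiefel--Whitney classes. Thus $\varphi$ preserves a spin structure on $DE$. But $\tau_i$ changes every spin structure by the Poincar\'e dual of $[S_i]$. Hence $\sum e_i[S_i]=0$ in $H_2(DE;\Z/2)$. Intersecting with the double of an arc from $\partial\hat E_i$ to $\partial\hat E_j$ gives $e_i=e_j$. So $\prod_i\tau_i^{e_i}=1$.
\end{proof}

\begin{proof}(Of Theorem~\ref{th:main}(II).)
Let $g$ and $P$ be as in Lemma~\ref{le:reduce}, and put $\varphi=g_1$ and $h=pP$. The paths $g$ and $h$ are path-homotopic in $\Map(M,M)$. If $M=\R^3$, these paths and the homotopy between them extend to $S^3$ by properness; we then replace $M$ by $S^3$ and add $\infty$ to $N$. We may assume that $N\ne\emptyset,M$. Write $N=C\sqcup L$, where $C$ is the union of the surface components. We modify $(g,P)$ by a sequence of $N$-stationary flows.

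\emph{Step 1: the surfaces.} No component of $C$ is a projective plane, since $M$ is orientable and has no $\R P^3$ summand. For any other closed surface, the inclusion of its homeomorphisms in its self-maps is injective on $\pi_0$ and surjective on $\pi_1$ at the identity \cite{Epstein,Hamstrom}. So the path $h|_C$ in $\Map(C,C)$ is path-homotopic to a flow of $C$. Extend this flow over a tubular neighbourhood and compose with its inverse. Now $\varphi|_C=\id$, and $h|_C$ is a null-homotopic loop.

\emph{Step 2: the points and circles.} The map $\varphi$ preserves each component of $L$, and the orientations of $M$ and of the circles. By the annulus theorem we can make it the identity near the points. Normal bundles of locally flat circles in a $3$-manifold are unique up to ambient isotopy \cite{KS}. So near each circle we can make $\varphi(z,w)=(z,z^mw)$ on $S^1\times D^2$. The homotopy $h$ moves a small longitude to its image within $S^1\times(D^2\setminus\{0\})$, so $m=0$. Thus $\varphi$ is the identity near a closed tubular neighbourhood $\nu$ of $L$, which we take disjoint from $C\cup\partial M$.

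Since $h_t^{-1}(L)=L$, there are smaller tubes $\nu''\subset\nu'\subset\nu$ with $h_t(\nu')\subset\nu$ and $h_t(M\setminus\nu')\cap\nu''=\emptyset$ for all $t$. Precompose $h_t$ with a radial homeomorphism shrinking $\nu$ to $\nu'$. Postcompose it with the radial map which expands $\nu''$ to $\nu$ and collapses $\nu\setminus\nu''$ to $\partial\nu$. Correct the two ends of the resulting path by a radial homotopy. This path-homotopes $h$ to a path of maps preserving $\nu$ and $\overline{M\setminus\nu}$.

On $\partial\nu$ we now have a loop of self-maps of spheres and tori. It is homotopic to a loop of rotations. These rotations extend over $\nu$ preserving $L$, and can be damped outside $\nu$ to an $N$-stationary flow. After composing with its inverse, the loop $h|_{\partial\nu}$ is null-homotopic.

\emph{Step 3: the exterior.} Let $E$ be $\overline{M\setminus\nu}$ cut open along $C$. As $P$ preserves $C\times\II$, the path $h$ lifts to self-maps of $(E,\partial E)$. Its restriction to $\partial E$ is a null-homotopic loop. By homotopy extension, $\varphi|_E$ is homotopic to the identity relative to $\partial E$. A compact submanifold of the interior of $M$ bounded by a single sphere is a ball, so no component of $E$ has a closed prime summand. By Lemma~\ref{le:exterior}, $\varphi$ is the endpoint of a flow fixing $\nu\cup C\cup\partial M$. After composing with its inverse, $g$ is a loop.

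\emph{Step 4: the loop.} If $\partial M\ne\emptyset$, then $\pi_1(G)$ is trivial by \cite{Hat76}, or by the Alexander trick for the ball, and we are done. Let $M=S^3$. Applying homotopy extension on both sides of the surface $\partial\nu\cup C$, we deform $h$ to a loop of maps which are the identity on a bicollar of this surface and preserve the closure of its complement. These maps are the identity on a small ball and preserve the complementary ball, so the loop contracts in $\Map(S^3,S^3)$. Now $\pi_1\Homeo(S^3)=\pi_1SO(4)=\Z/2$ \cite{Hat83}, and this injects in $\pi_1\Map(S^3,S^3)$ by the $J$-homomorphism. So $g$ is null-homotopic. This also settles the case of $\R^3$, since $\Homeo(\R^3)$ is the stabiliser of $\infty$ and $\pi_2(S^3)=0$.
\end{proof}

\section{Examples: non-trivial motions with trivial worldlines}\label{sec:four}

In this section we prove Theorem~\ref{th:main}(III). We turn a pseudo-isotopy of a submanifold into a motion, using a form of the suspension of pseudo-isotopies \cite{HWag}.

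\begin{lemma}\label{le:suspend}
Let $V$ be a compact manifold, and let $V\times D^m$, with $m\ge0$, be embedded with codimension zero in the interior of $D^n$. Let $Q$ be a pseudo-isotopy of $V$ which fixes $\partial V\times\II$, with top $\delta$. Let $N$ be $V\times\{0\}$ or $\partial V\times\{0\}$. Then there is a motion $g\colon N\too N$ of $D^n$, fixing $\partial D^n$, whose worldline is isotopic to $N\times\II$ and with $g_1|_{V\times\{0\}}=\delta$.
\end{lemma}
\begin{proof}
Let $H\subset D^m\times\II$ be the half-ball of radius $1$ centred at $(0,1)$. Identify each radius $\rho$ of $H$ with $\II$, the centre corresponding to $1$. Apply $Q$ to every $V\times\rho$ and extend by the identity. This defines a pseudo-isotopy $P$ of $D^n$ which fixes $\partial D^n\times\II$ and restricts to $Q$ on $V\times\{0\}\times\II$.

By the Alexander trick its top is the endpoint of a flow $g$ fixing $\partial D^n$. The homeomorphism $P\Theta(g)^{-1}$ carries $\W(g)$ to $N\times\II$ and fixes the boundary of the ball $D^n\times\II$. By the Alexander trick again, it is isotopic to the identity relative to that boundary.
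\end{proof}

\begin{proof}(Of Theorem~\ref{th:main}(III).)
Choose a ball $D^n$ in the interior of $M$ which misses $A$, and extend the motion of Lemma~\ref{le:suspend} by the identity. If this motion is trivial in $\Mot_M^A$, then $g_1$ is the endpoint of an $N$-stationary flow of $M$.

Let $n\ge5$ and take $N=V=T^4$, which embeds in $\R^5$ with a product neighbourhood. By Galvin and Nonino \cite[Theorem 1.5]{GN}, applied to $T^3\times S^1$, there is a pseudo-isotopy of $T^4$ whose top $\delta$ is not isotopic to the identity. So $g$ is non-trivial.

Let $n=4$ and take $V=S^1\times D^3$ and $N=\partial V$. An $N$-stationary flow preserves $V$. So we need a top $\delta$ which is non-trivial in $\pi_0\Homeo(V)$, where the boundary is free to move. Budney and Gabai show that their barbell diffeomorphisms generate a subgroup of $\pi_0\Homeo_{\partial V}(V)$ which is not finitely generated, and that they are pseudo-isotopic to the identity relative to $\partial V$ \cite[Theorem 1.1 and Proposition 2.6]{BG}. The kernel of
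\[
\pi_0\Homeo_{\partial V}(V)\to\pi_0\Homeo(V)
\]
is a quotient of $\pi_1\Homeo(S^1\times S^2)\cong\Z\oplus\Z/2$ \cite{Hat81}. It cannot contain that subgroup, so a suitable $\delta$ exists.
\end{proof}

\begin{remark}
If submanifolds with boundary are allowed, the second choice of $\delta$ gives an example with $N=S^1\times D^3$ in every dimension $n\ge4$, without using \cite{GN}.
\end{remark}

\appendix
\section{Appendix}
\subsection{Proof of Proposition~\ref{pr:box}}\label{sec:box}

We first show that the leaf arcs form a regular family in the sense of Whitney \cite{Whitney}. We then straighten them, using a version of his size function.

\begin{lemma}\label{le:regular}
Let $\alpha\colon\II\to\Lambda$ be a leaf arc, let $0<t_0<1$, and let $x_n\to\alpha(t_0)$ in $\Lambda$. For large $n$ there are leaf arcs $\alpha_n$ with $\alpha_n(t_0)=x_n$, converging uniformly to $\alpha$.
\end{lemma}
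\begin{proof}
By Lemma~\ref{le:leaves}(II) and (III), $\alpha$ extends at both ends to a longer leaf arc. Choose coordinates $(a,b)$ in which the longer arc is $[-1,2]\times\{0\}$ and $\alpha(t)=(t,0)$. Let $\epsilon>0$ be small. By Lemma~\ref{le:leaves}(IV), a point over $\alpha(t)$ can be pushed to a point over $(\frac32,0)$ while staying over $(t-\frac\epsilon2,2)\times\{0\}$. Apply the same pushes to nearby points, and argue likewise to the left. We obtain a neighbourhood $V_\epsilon$ of $\alpha$ such that each $x\in\Lambda\cap V_\epsilon$ is the start of two leaf paths in $\{|b|<\epsilon\}$:
\begin{itemize}
\item a \emph{right path}, which lies in $\{a>a(x)-\epsilon\}$ and ends in $\{a>1\}$;
\item a \emph{left path}, which lies in $\{a<a(x)+\epsilon\}$ and ends in $\{a<0\}$.
\end{itemize}

Choose $\epsilon_n\to0$ with $x_n\in V_{\epsilon_n}$. Stop the two paths of $x_n$ when they first reach $a=1$ and $a=0$. Let $\alpha_n$ be an arc in their union from the left stopping point to the right one. An interior point of $\alpha_n$ is joined to $x_n$ by a leaf path avoiding the stopping points, so $x_n\in\alpha_n$ by Lemma~\ref{le:leaves}(II).

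Fix $\epsilon$. As $\alpha_n\subset[0,1]\times(-\epsilon_n,\epsilon_n)$, it lies in $V_\epsilon$ for large $n$. Let $z$ precede $z'$ on $\alpha_n$. By Lemma~\ref{le:leaves}(II), the right path of $z$ runs within $\alpha_n$ to one of its endpoints. So it passes through $z'$ or reaches $a=0$. In either case $a(z')>a(z)-\epsilon$. Thus the backtracking of $a$ along $\alpha_n$ tends to $0$, as does $|b|$. The arcs $\alpha_n$ can therefore be parametrised as required.
\end{proof}

\begin{proof}(Of Proposition~\ref{pr:box}.)
Let $y\in\Lambda$. Choose a chart $\R^2\subset U$ with origin $y$ in which $[-2,2]\times\{0\}$ is a leaf arc. A \emph{plaque} is a leaf arc in the square $[-1,1]^2$ which joins the left side to the right side and otherwise lies in the interior. One plaque is the \emph{axis} $[-1,1]\times\{0\}$. By Lemma~\ref{le:leaves}(II), distinct plaques have disjoint interiors. So the plaques are linearly ordered from bottom to top.

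Let $R=[-\frac12,\frac12]\times[-\eta,\eta]$. By Lemma~\ref{le:regular} and compactness, if $\eta$ is small then every $x\in\Lambda\cap R$ lies on a plaque $\alpha_x$. Moreover these plaques can be parametrised so that they tend uniformly to the axis as $b(x)\to0$. We fix $\eta$ so small that $a$ backtracks by less than $\frac18$ along each of them.

\emph{A coordinate along the plaques.} Choose continuous functions $0\le f_i\le2^{-i}$ such that the sets $\{f_i>0\}$ form a base for the topology of the strip $\{|a|<\frac34\}$. Let $\alpha_x^-$ be the part of $\alpha_x$ from the left side to $x$, and put
\[
u(x)=\sum_i\max_{\alpha_x^-}f_i,\qquad x\in\Lambda\cap R .
\]
This function is strictly increasing along each plaque. To see that it is continuous, let $x_n\to x$ and apply Lemma~\ref{le:regular} to $\alpha_x$. Take a compact subarc of the interior of $\alpha_x$ running from $\{a<-\frac78\}$ to $\{a>\frac78\}$. The corresponding subarcs of the approximating arcs lie in $\alpha_{x_n}$ for large $n$. By the bound on backtracking, the remaining parts of $\alpha_x$ and $\alpha_{x_n}$ miss the strip. Hence $u(x_n)\to u(x)$. Subtract a constant so that $u(y)=0$, and choose $\delta>0$ with $u(-\frac14,0)<-\delta$ and $u(\frac14,0)>\delta$.

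\emph{The product structure on $\Lambda$.} If points of $\Lambda$ accumulate at $y$ from above the axis, let $k_+$ be the plaque through such a point very close to $y$. Otherwise let $k_+$ be the axis. Define $k_-$ similarly from below, and let $K$ be the set of plaques from $k_-$ to $k_+$ inclusive. All of these are uniformly close to the axis. So for $k\in K$ and $|c|\le\delta$ there is exactly one point $e(c,k)\in k\cap R$ with $u=c$, and it lies in the interior of $R$. These points form a compact neighbourhood $\Lambda_0$ of $y$ in $\Lambda$.

Give $K$ the order topology. Lying strictly above, or strictly below, a given plaque is an open condition. Hence $x\mapsto(u(x),\alpha_x)$ is a continuous bijection $\Lambda_0\to[-\delta,\delta]\times K$, and so a homeomorphism with inverse $e$. In particular $K$ is a compact metrisable ordered space, and we identify it with a subset of $\R$, preserving the order.

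\emph{Filling the gaps.} Let $(k,k')$ be a bounded component of $\R\setminus K$. The part of the open square between the plaques $k$ and $k'$ is a Jordan domain $\Omega$. By the Schoenflies theorem, $e$ extends to an embedding of $[-\frac\delta2,\frac\delta2]\times[k,k']$ which takes the points with $k<b<k'$ into $\Omega$. We need to choose these extensions so that
\begin{equation}\label{eq:gap}
\sup_{c,\;k\le b\le k'}|e(c,b)-e(c,k)|\to0\qquad\text{as }k'-k\to0 .
\end{equation}
Fix $m$, and take equally spaced points $-\frac34\delta=c_0<\dots<c_m=\frac34\delta$. The straight segment from $e(c_i,k)$ to $e(c_i,k')$ contains a subsegment which crosses $\Omega$ from one plaque to the other. As $k'-k\to0$, the lengths of these subsegments tend to $0$, and the values of $u$ at their endpoints tend to $c_i$. So for all but finitely many gaps they are disjoint and cut $m$ quadrilaterals out of $\Omega$. By uniform continuity of $e$, the quadrilaterals are small when $m$ is large and $k'-k$ is small. Their corners determine $m$ trapezia in $[-\delta,\delta]\times[k,k']$, which cover $[-\frac\delta2,\frac\delta2]\times[k,k']$. Extend $e$ linearly over the sides of the trapezia, and over their interiors by the Schoenflies theorem. Letting $m\to\infty$ slowly as $k'-k\to0$ gives \eqref{eq:gap}.

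By \eqref{eq:gap}, $e$ is now a continuous injection on $[-\frac\delta2,\frac\delta2]\times[k_-,k_+]$. If $k_+$ is the axis, extend it by $e(c,k_++b)=e(c,k_+)+(0,b)$ for $b\ge0$, and treat $k_-$ similarly. By invariance of domain, the restriction of $e$ to a small open square about $e^{-1}(y)$ is a chart. This chart meets $\Lambda$ only in $\Lambda_0$, so it is a box.
\end{proof}

\end{document}
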